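\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\irn}{\int_{\mathbb{R}^N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
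\newcommand{\cN}{\mathcal{N}}
\newcommand{\cinf}{\mathfrak{c}_\infty}
\newcommand{\ho}{\widehat\omega}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\Ex}{\textup{(Ex)}}
\newcommand{\NEx}{\textup{(NEx)}}

\title{The sharp decay threshold for pinwheel solutions\\ to Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a trapping potential may approach its limit at infinity if it is to guarantee a least energy pinwheel solution of a competitive nonlinear Schr\"odinger system. The optimal exponential rate is $\min\{2,2p\sin\frac{\pi}{\ell n}\}$, in place of the rate $2\sin\frac{\pi}{\ell n}$ of Clapp and Pistoia, except in an explicit range of parameters where no rate is needed. The result holds in every dimension $N\geq2$, including $N=3$.

It follows from a criterion for arbitrary potentials, which also gives the critical polynomial factor and the critical constant.
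\end{abstract}

\section{Introduction}

This paper concerns the competitive Schr\"odinger system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_i+V(x)u_i=|u_i|^{2p-2}u_i+\beta\sum\limits_{j\neq i}|u_j|^p|u_i|^{p-2}u_i,\\
u_i\in H^1(\rn),\quad u_i\geq0,\qquad i=1,\ldots,\ell,
\end{cases}
\end{equation}
where $N\geq2$, $\ell\geq2$, $\beta<0$, $p>1$ and $(N-2)p<N$. Fix an integer $n\geq1$, write $x=(z,y)\in\cc\times\R^{N-2}$, and let
$$\rho(z,y):=(\e^{2\pi\ii/\ell n}z,y).$$
Let $G$ be the group generated by $\rho^\ell$ and by $O(N-2)$ acting on $y$. A \emph{pinwheel solution} is a nontrivial solution of \eqref{eq:system} such that
\begin{equation}\label{eq:sym}
u_1\text{ is $G$-invariant},\qquad u_{j+1}=u_1\circ\rho^j\quad\text{for }j=1,\ldots,\ell-1.
\end{equation}

These symmetries go back to Wei and Weth \cite{ww}, who found least energy solutions of this type for $\ell=p=2$, $N=2,3$ and constant $V$. For $p=2$ and algebraically decaying potentials, pinwheel solutions were constructed by finite-dimensional reduction in \cite{pw,pv}. General exponents were treated by Clapp and Pistoia \cite{cp}, whose theorem is recalled below. Later, Clapp, Salda\~na, Soares and Vicente-Ben\'itez \cite{cssv} allowed constant potentials, and potentials lying slightly above their limit, at the price of replacing \eqref{eq:sym} by different symmetries acting on $\cc^2\times\R^{N-4}$.

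Here we keep \eqref{eq:sym}. Throughout the paper the potential $V\in\mathcal C^0(\rn)$ satisfies
\begin{itemize}
\item[$(V_1)$] $V$ is invariant under $\rho$ and under $O(N-2)$ (for instance, $V$ is radial).
\item[$(V_2)$] $\inf_{\rn}V>0$ and $V(x)\to1$ as $|x|\to\infty$.
\end{itemize}
A general limit $V_\infty>0$ is reduced to $1$ by a rescaling which preserves $\beta$; all exponential rates below are then to be multiplied by $\sqrt{V_\infty}$. Set $\|u\|_V^2:=\irn(|\nabla u|^2+Vu^2)$. Let $\omega$ be the positive radial solution of
$$-\Delta\omega+\omega=\omega^{2p-1},\qquad\omega\in H^1(\rn),$$
and let $\cinf$ be its energy. We want to decide between the following statements.
\begin{itemize}
\item[\Ex] There is a pinwheel solution which minimizes the energy on the Nehari manifold of the class \eqref{eq:sym}, hence among all nontrivial solutions in that class, and $\frac{p-1}{2p}\|u_i\|_V^2<n\cinf$.
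\item[\NEx] The energy has no minimum on that Nehari manifold, and no pinwheel solution satisfies $\frac{p-1}{2p}\|u_i\|_V^2\leq n\cinf$.
\end{itemize}
By \cite[Theorem 1.1]{cp}, \Ex{} holds if $N\geq4$, $V$ is radial and
\begin{equation}\label{eq:rate}
V(x)\leq1-C_0\e^{-\lambda|x|}\quad\text{outside a ball, for some }C_0>0,
\end{equation}
with $0<\lambda<2\sin\frac{\pi}{\ell n}$. It is observed there that the proof extends to $N=2$, and the case $N=3$ is left open.

Define
$$\lambda_*:=\min\Big\{2,\ 2p\sin\frac{\pi}{\ell n}\Big\}.$$
We call $\lambda$ \emph{admissible} if $0<\lambda\leq\lambda_*$, with one exception: the endpoint $\lambda_*$ is excluded when $N=2$, $p\leq\frac32$ and $\lambda_*<2$. We also consider the condition
\begin{itemize}
\item[$(H_1)$] $n\geq2$ and either $p>p_*$ or $p=p_*>\frac N{N-1}$, where $p_*:=\dfrac{\sin(\pi/n)}{\sin(\pi/\ell n)}$.
\end{itemize}

\begin{theorem}\label{thm:existence}
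Let $N\geq2$ and $\beta<0$. Then \Ex{} holds in each of the following cases.
\begin{itemize}
\item[$(i)$] $V$ satisfies \eqref{eq:rate} with an admissible $\lambda$.
\item[$(ii)$] $(H_1)$ holds and $V\leq1$ outside a ball.
\end{itemize}
\end{theorem}

No other rate can be added, for any choice of $N,p,\ell,n$.

\begin{theorem}\label{thm:sharp}
Assume that $(H_1)$ fails and that $\lambda>0$ is not admissible.
\begin{itemize}
\item[$(i)$] There is $\beta_0\leq0$ such that, for every $\beta<\beta_0$, \NEx{} holds for some radial potential satisfying \eqref{eq:rate}. One may take $\beta_0=0$, unless $N=3$ and $n\geq3$, or $(N,p,\ell,n)=(2,2,3,2)$.
\item[$(ii)$] If $n\geq2$ or $\lambda_*<2$, there are $\eps_0\in(0,1)$ and $\beta_1<0$ such that \NEx{} holds for $V=1-\eps\e^{-\lambda|x|}$ whenever $0\leq\eps\leq\eps_0$ and $\beta\leq\beta_1$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:autonomous}
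For $V\equiv1$, \Ex{} holds for every $\beta<0$ if and only if $(H_1)$ holds.
\end{corollary}

Both theorems come from a criterion which requires neither a sign nor a decay rate for $V-1$. Let $\ho:=\omega(\,\cdot-(L,0,\ldots,0))$ and
\begin{equation}\label{eq:AI}
A(L):=\irn\omega^{2p-1}\ho,\qquad I(L):=\irn\min\{\omega^p\ho^p,\ \omega^2,\ \ho^2\}.
\end{equation}
They measure the attraction between two peaks of the same component and the repulsion between peaks of different components. With $d_j:=2\sin\frac{\pi j}{\ell n}$ and sums over $0<j<\ell n$, put
$$\cA(R):=\sum_{\ell\mid j}A(d_jR),\qquad\cI(R):=\sum_{\ell\nmid j}I(d_jR).$$
For $\xi$ in the plane $\Pi:=\cc\times\{0\}$, define the gain and the loss of energy
\begin{align*}
\cG(\xi)&:=\irn(1-V)^+\,\omega(\,\cdot-\xi)^2+\cA(|\xi|),\\
\cL(\xi)&:=\irn(V-1)^+\,\omega(\,\cdot-\xi)^2+\frac{|\beta|}{p}\,\cI(|\xi|),
\end{align*}
and set
$$\Lambda(V,\beta):=\inf_{M>0}\ \limsup_{\xi\in\Pi,\ |\xi|\to\infty}\ \frac{\cG(\xi)}{\cL(\xi)+M\omega(\xi)^2}\in[0,\infty].$$
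Modifying $V$ in a ball changes $\cG$ and $\cL$ by $O(\omega(\xi)^2)$, so it does not change $\Lambda$. Finally, let $c(V,\beta)$ be the infimum of the energy per component on the Nehari manifold, and consider the condition
\begin{itemize}
\item[$(H_2)$] $N\neq3$ or $2c(1,\beta)>n\cinf$.
\end{itemize}
For $N=3$ it holds if $n\leq2$ or $|\beta|$ is large, and it fails if $n\geq3$ and $|\beta|$ is small; see Corollary \ref{cor:H2}.

\begin{theorem}\label{thm:criterion}
Let $N\geq2$ and $\beta<0$.
\begin{itemize}
\item[$(i)$] If $(H_2)$ holds and $\Lambda(V,\beta)>1$, then \Ex{} holds.
\item[$(ii)$] If $(H_2)$ holds and $\Lambda(V,\beta)<1$, there is $k>0$ such that \NEx{} holds for every potential $\widetilde V\geq V$ which satisfies $(V_1)$, $(V_2)$ and $\widetilde V\geq V+k$ in $B_k(0)$.
\item[$(iii)$] If $(H_2)$ fails and $V\leq1$ outside a ball, then \Ex{} holds.
\end{itemize}
\end{theorem}

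The critical potential can therefore be computed exactly. We state the outcome for $p<2$, which covers all dimensions $N\geq4$. Let $\gamma:=\frac{N+1}2-p(N-1)$.

\begin{corollary}\label{cor:constant}
Assume that $p<2$, $\lambda_*<2$, $(H_1)$ fails, and
$$V(x)=1-(b+o(1))\,|x|^\gamma\e^{-\lambda_*|x|}\quad\text{as }|x|\to\infty,\qquad b\geq0.$$
Then $\Lambda(V,\beta)=b/(b_*|\beta|)$, where $b_*=b_*(N,p,\ell n)>0$ is given by \eqref{eq:bstar}.
\end{corollary}

We make three comments on the scope of these results. First, the components are strictly positive if $p\geq2$, by the strong maximum principle. For $p<2$ we only claim that they are nonnegative and nontrivial. This is also what the argument of \cite{cp} gives, and in that range components may vanish on open sets, called dead cores \cite{gz,tvy}. Second, we do not treat the case $\Lambda=1$. Third, \NEx{} says nothing about solutions of higher energy, and these may exist. For example, if $V\equiv1$, $\ell=2$ and $p>\sqrt3$, then \Ex{} fails for $n=1$, but the solution given by Theorem \ref{thm:existence} for $n=3$ also satisfies \eqref{eq:sym} with $n=1$.

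The variational setting, and the compactness threshold $n\cinf$ for $N\neq3$, are those of \cite{cp}. The idea of weighing attraction against repulsion comes from \cite{lw,ww} and is also used in \cite{cssv}; the scalar interaction estimates are in the spirit of \cite{bali}. The test functions of \cite{cp} have disjoint supports, which is too expensive when $\beta$ is finite. On the other hand, for $p<2$ plain sums of translates of $\omega$ overestimate the repulsion, because they ignore the dead cores, whose role for multipeak solutions was pointed out by Guo and Zhang \cite{gz}. The main new point is that the truncated integral $I(L)$ gives the repulsion exactly, from above and from below. The proof uses pointwise inequalities and never linearizes the coupling term.

Section \ref{sec:setting} fixes the variational setting. Section \ref{sec:compactness} analyzes the loss of compactness and deals with dimension three. Existence is proved in Section \ref{sec:existence} and nonexistence in Section \ref{sec:nonexistence}. The interaction integrals are computed in the Appendix.

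\section{The variational setting}\label{sec:setting}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the usual norm and scalar product of $H^1(\rn)$, and $|\cdot|_q$ for the $L^q$-norm. The notation $f\asymp g$ means that $f/g$ stays between two positive constants, and $f\sim g$ that $f/g\to1$. Put
$$a:=\tfrac{N-1}2,\qquad d:=2\sin\tfrac\pi{\ell n},\qquad D:=2\sin\tfrac\pi n,\qquad\sigma:=\|\omega\|^2=|\omega|_{2p}^{2p},$$
so that $\cinf=\frac{p-1}{2p}\sigma$.

We use the following classical facts. The function $\omega$ is radially decreasing and, for some $\kappa>0$,
\begin{equation}\label{eq:decay}
\omega(r)\sim\kappa r^{-a}\e^{-r},\qquad|\nabla\omega|\leq C\omega,\qquad\omega(x-\xi)\leq C\omega(\xi)(1+|x|)^a\e^{|x|};
\end{equation}
see \cite{gnn} for the first two estimates, the third being a consequence of the first. By the uniqueness theorem of \cite{k},
\begin{equation}\label{eq:sobolev}
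|v|_{2p}^{2p}\leq\sigma^{1-p}\|v\|^{2p}\qquad\text{for all }v\in H^1(\rn),
\end{equation}
with equality only for multiples of translates of $\omega$. Finally, $\omega$ is nondegenerate and has Morse index one \cite{we,k,cgnt}. Thus there is $\delta_0\in(0,1)$ such that
\begin{equation}\label{eq:nondeg}
(2p-1)\irn\omega^{2p-2}\vp^2\leq(1-\delta_0)\|\vp\|^2\quad\text{if }\langle\vp,\omega\rangle=\langle\vp,\partial_1\omega\rangle=\cdots=\langle\vp,\partial_N\omega\rangle=0.
\end{equation}

Let $H$ be the space of $G$-invariant functions in $H^1(\rn)$. Set
$$Q(u):=\sum_{i=1}^{\ell-1}\irn|u|^p|u\circ\rho^i|^p,\qquad F(u):=|u|_{2p}^{2p}+\beta Q(u),$$
$$J(u):=\tfrac12\|u\|_V^2-\tfrac1{2p}|u|_{2p}^{2p},\qquad E(u)=E_{V,\beta}(u):=J(u)+\tfrac{|\beta|}{2p}Q(u).$$
For $u\in H$, the energy of $(u,u\circ\rho,\ldots,u\circ\rho^{\ell-1})$ is $\ell E(u)$. The Nehari manifold and its levels are
$$\cN(V,\beta):=\{u\in H\smallsetminus\{0\}:\|u\|_V^2=F(u)\},$$
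$$m(V,\beta):=\inf_{u\in\cN(V,\beta)}\|u\|_V^2,\qquad c(V,\beta):=\inf_{\cN(V,\beta)}E=\tfrac{p-1}{2p}\,m(V,\beta).$$
None of the functionals changes if $u$ is replaced by $|u|$. For $\xi\in\Pi$ and $j\in\Z/\ell n\Z$ let
$$\omega_j:=\omega(\,\cdot-\rho^j\xi),\qquad U_\xi:=\sum_{j\equiv0}\omega_j\in H.$$
All congruences are modulo $\ell$, so $U_\xi$ has $n$ peaks and $U_\xi\circ\rho^i=\sum_{j\equiv-i}\omega_j$.

\begin{proposition}\label{prop:nehari}
\begin{itemize}
\item[$(a)$] If $u\in H$ and $F(u)>0$, there is a unique $t>0$ with $tu\in\cN(V,\beta)$, and it maximizes $t\mapsto E(tu)$.
\item[$(b)$] $0<m(V,\beta)\leq n\sigma$, and $F(u)\leq m(V,\beta)^{1-p}\|u\|_V^{2p}$ for all $u\in H$.
\item[$(c)$] If $m(V,\beta)<n\sigma$ and it is attained, then \Ex{} holds. If $\|u\|_V^2>n\sigma$ for all $u\in\cN(V,\beta)$, then \NEx{} holds.
\end{itemize}
\end{proposition}

\begin{proof}
We argue as in \cite[Sections 2 and 3]{cp}. Statement $(a)$ and the last inequality in $(b)$ follow from homogeneity. On $\cN(V,\beta)$ we have $\|u\|_V^2\leq|u|_{2p}^{2p}\leq C\|u\|_V^{2p}$, so $m(V,\beta)>0$. Both $\|U_\xi\|_V^2$ and $F(U_\xi)$ tend to $n\sigma$ as $|\xi|\to\infty$, so $m(V,\beta)\leq n\sigma$. This also gives the second part of $(c)$.

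At $u\in\cN(V,\beta)$, the derivative of $\|\cdot\|_V^2-F$ in the direction $u$ is $(2-2p)\|u\|_V^2\neq0$. Hence a minimizer, which may be taken nonnegative, is a critical point of $E$ on $H$. The tuples satisfying \eqref{eq:sym} are the fixed points of an isometric group action on $H^1(\rn)^\ell$ which, by $(V_1)$, preserves the energy. By symmetric criticality \cite[Theorem 1.28]{w}, the minimizer yields a solution of \eqref{eq:system}.
\end{proof}

\section{The loss of compactness}\label{sec:compactness}

Set $m_1:=m(1,\beta)$ and
$$m_\infty:=n\sigma\ \text{ if }N\neq3,\qquad m_\infty:=\min\{n\sigma,2m_1\}\ \text{ if }N=3.$$
Note that $m_\infty=n\sigma$ if $(H_2)$ holds.

\begin{lemma}\label{lem:axial}
Let $w\in H^1(\rn)\smallsetminus\{0\}$ be $\rho^\ell$-invariant.
\begin{itemize}
\item[$(a)$] If $N=3$, then $F(w)\leq m_1^{1-p}\|w\|^{2p}$.
\item[$(b)$] If $Q(w)=0$, then $|w|_{2p}^{2p}<(n\sigma)^{1-p}\|w\|^{2p}$.
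\end{itemize}
\end{lemma}

\begin{proof}
$(a):$ We use the reflection device of \cite{lo}. After a translation in $y$, each half-space $\{\pm y>0\}$ carries half of $\|w\|^2$. The functions $w_\pm(z,y):=w(z,\pm|y|)$ belong to $H$ and satisfy $\|w_\pm\|=\|w\|$ and $F(w_+)+F(w_-)=2F(w)$. Now apply Proposition \ref{prop:nehari}$(b)$.

$(b):$ Write $z=r\e^{\ii\vartheta}$. For each $(r,y)$, let $w^*$ be the symmetric decreasing rearrangement of $|w|$ in the variable $\vartheta\in\R/\frac{2\pi}n\Z$. On a circle, rearrangement preserves $L^q$-norms, does not increase the Dirichlet integral, and is a contraction in $L^2$; see \cite{ba}. Applying the last property to difference quotients in $r$ and $y$, we get $\|w^*\|\leq\|w\|$ and $|w^*|_{2p}=|w|_{2p}$. Here and below we use that the set $\{z=0\}$, which has codimension two, is removable for $H^1$.

Since $Q(w)=0$, the sets $\{w\circ\rho^i\neq0\}$, $0\leq i<\ell$, are essentially disjoint. So $\{w\neq0\}$ fills at most the fraction $1/\ell$ of almost every circle, and $w^*=0$ for $\frac\pi{\ell n}<|\vartheta|\leq\frac\pi n$. Therefore $v:=w^*\mathbf 1_{\{|\vartheta|<\pi/n\}}$ belongs to $H^1(\rn)$. It vanishes on an open set, so \eqref{eq:sobolev} is strict for $v$, and
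$$|w|_{2p}^{2p}=n|v|_{2p}^{2p}<n\sigma^{1-p}\|v\|^{2p}\leq n\sigma^{1-p}\big(\|w\|^2/n\big)^p.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:splitting}
Let $u_k\in H$ and $\|u_k\|^2\to\tau$.
\begin{itemize}
\item[$(a)$] If $u_k\rh0$, then $\limsup F(u_k)\leq m_\infty^{1-p}\tau^p$.
\item[$(b)$] Let $u_k\geq0$, $0<\tau\leq n\sigma$ and $\liminf F(u_k)\geq\tau$. Assume either that $u_k\rh0$ and $(H_2)$ holds, or that $Q(u_k)\to0$. Then $\tau=n\sigma$ and, along a subsequence, $\|u_k-U_{\xi_k}\|\to0$ for some $\xi_k\in\Pi$ with $|\xi_k|\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $F(u_k)$ converges to its upper limit. By the profile decomposition \cite[Proposition 3.1]{hk}, along a subsequence there is an at most countable family of profiles $w^\alpha\in H^1(\rn)\smallsetminus\{0\}$ and points $x_k^\alpha=(z_k^\alpha,y_k^\alpha)$ such that $|x_k^\alpha-x_k^{\alpha'}|\to\infty$ for $\alpha\neq\alpha'$ and
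$$u_k(\,\cdot+x_k^\alpha)\rh w^\alpha,\qquad\sum_\alpha\|w^\alpha\|^2\leq\tau,\qquad|u_k|_{2p}^{2p}\to\sum_\alpha|w^\alpha|_{2p}^{2p}.$$
After a diagonal extraction and a translation of the profiles, for each $\alpha$ either $|z_k^\alpha|\to\infty$ or $z_k^\alpha=0$ for all $k$. In the second case we call $w^\alpha$ \emph{axial}; it is then $\rho^\ell$-invariant. Balls centered at axial points $x_k^\alpha$ are $\rho$-invariant, so local convergence in $L^{2p}$ gives $\liminf Q(u_k)\geq\sum_{\text{axial}}Q(w^\alpha)$. Hence
\begin{equation}\label{eq:profiles}
\lim F(u_k)\leq\sum_{\text{nonaxial}}|w^\alpha|_{2p}^{2p}+\sum_{\text{axial}}F(w^\alpha).
\end{equation}

If the orbits $Gx_k^\alpha$ contain $r$ points whose mutual distances diverge, then integrating over large disjoint balls around them gives $r\|w^\alpha\|^2\leq\tau$. For a nonaxial profile we may take $r=n$, and \eqref{eq:sobolev} yields
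\begin{equation}\label{eq:nonaxial}
|w^\alpha|_{2p}^{2p}\leq\Big(\frac\tau{n\sigma}\Big)^{p-1}\|w^\alpha\|^2.
\end{equation}
If $u_k\rh0$, an axial profile must have $|y_k^\alpha|\to\infty$. This is impossible for $N=2$. It is also impossible for $N\geq4$, as $r$ would be arbitrary. For $N=3$ we may take $r=2$, and Lemma \ref{lem:axial}$(a)$ yields
\begin{equation}\label{eq:axial}
F(w^\alpha)\leq\Big(\frac\tau{2m_1}\Big)^{p-1}\|w^\alpha\|^2.
\end{equation}
Inserting these bounds in \eqref{eq:profiles} proves $(a)$.

In $(b)$, every axial profile satisfies $F(w^\alpha)<\|w^\alpha\|^2$. This follows from \eqref{eq:axial} and $(H_2)$ under the first assumption, and from Lemma \ref{lem:axial}$(b)$ under the second. Since the left-hand side of \eqref{eq:profiles} is at least $\tau>0$, we conclude from \eqref{eq:nonaxial} that there is a nonaxial profile $w\geq0$ with $|w|_{2p}^{2p}=\|w\|^2$. Then $n\sigma\leq n\|w\|^2\leq\tau\leq n\sigma$. So $\tau=n\sigma$, and $w$ is a translate of $\omega$. Shifting its centers $x_k=(z_k,y_k)$, we may assume $w=\omega$. By invariance, $\langle u_k,\omega(\,\cdot-gx_k)\rangle\to\sigma$ for every $g\in G$, whence
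$$\Big\|u_k-\sum_{j\equiv0}\omega(\,\cdot-\rho^jx_k)\Big\|^2\to\tau-2n\sigma+n\sigma=0.$$
Taking the scalar product with $\omega(\,\cdot-(z_k,-y_k))$ gives $\langle\omega,\omega(\,\cdot-(0,2y_k))\rangle\to\sigma$. Thus $y_k\to0$, and we take $\xi_k:=(z_k,0)$.
\end{proof}

\begin{corollary}\label{cor:compactness}
If $m(V,\beta)<m_\infty$, then $m(V,\beta)$ is attained and \Ex{} holds.
\end{corollary}

\begin{proof}
Write $m=m(V,\beta)$. Take a minimizing sequence with $u_k\rh u$, $u_k\to u$ a.e., and $\|u_k-u\|^2\to\tau$. By $(V_2)$, $m=\|u\|_V^2+\tau$. The Brezis--Lieb lemma \cite[Theorem 2]{bl} applies to $|s|^{2p}$ and to $|s|^p|t|^p$, which are $\mathcal C^1$ and homogeneous of degree $2p$. It gives $F(u_k)=F(u)+F(u_k-u)+o(1)$. By Theorem \ref{thm:splitting}$(a)$,
$$m\leq m^{1-p}\|u\|_V^{2p}+m_\infty^{1-p}\tau^p\leq\|u\|_V^2+(m/m_\infty)^{p-1}\tau.$$
Hence $\tau=0$.
\end{proof}

\begin{corollary}\label{cor:H2}
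$m(1,\beta)\to n\sigma$ as $\beta\to-\infty$. Condition $(H_2)$ holds if $|\beta|$ is large or $n\leq2$. It fails if $N=3$, $n\geq3$ and $|\beta|$ is small.
\end{corollary}

\begin{proof}
Let $\beta_k\to-\infty$ and take $0\leq u_k\in\cN(1,\beta_k)$ with $\|u_k\|^2=m(1,\beta_k)+o(1)$. Then $Q(u_k)\leq C/|\beta_k|$ and $\sigma\leq\|u_k\|^2\leq|u_k|_{2p}^{2p}$. Theorem \ref{thm:splitting}$(b)$, with any fixed $\beta$, shows that $\|u_k\|^2\to n\sigma$. So $(H_2)$ holds for large $|\beta|$.

If $(H_2)$ fails and $n\leq2$, then $m_1=\sigma<m_\infty$. A minimizer $u$ satisfies $\sigma=|u|_{2p}^{2p}+\beta Q(u)\leq\sigma+\beta Q(u)$. So $Q(u)=0$ and $u$ is extremal in \eqref{eq:sobolev}, which is absurd. Finally, testing with $\omega$ shows that $m(1,\beta)\to\sigma$ as $\beta\to0$, which gives the last claim.
\end{proof}

For $N=3$, the level $2m_1$ corresponds to two solutions of the autonomous system escaping along the $y$-axis. We now show that their mutual attraction rules this out.

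\begin{proof}[Proof of Theorem \ref{thm:criterion}$(iii)$]
Here $N=3$ and $m_\infty=2m_1$. By Corollary \ref{cor:compactness}, $m_1$ is attained at some $w\geq0$. By elliptic regularity, $S:=\sum_{i=0}^{\ell-1}w\circ\rho^i$ is of class $\mathcal C^2$, tends to $0$ at infinity, and satisfies
$$-\Delta S+S=q(x)S,\qquad|q|\leq CS^{2p-2}.$$
The strong maximum principle gives $S>0$. Comparison with $\e^{-|x|/2}$ shows that $S$, hence $q$, decays exponentially. For $h_\pm:=(1\pm r^{-1})\e^{-r}/r$, $r=|x|$, we have
$$(-\Delta+1)h_\pm=\mp2(r^{-2}+r^{-3})\e^{-r}/r.$$
So, outside a large ball, $h_+$ is a subsolution and $h_-$ a supersolution for $-\Delta+1-q$. By comparison, $S\asymp\omega$.

Let $u_R(z,y):=w(z,|y|-R)\in H$ and $T_R:=\int_{\{y<-R\}}(|\nabla w|^2+w^2)$. Since the half-space is $\rho$-invariant, Lemma \ref{lem:integrals}$(a)$ gives
$$T_R\geq\ell^{-2}\int_{\{y<-R\}}S^2\geq cR\,\omega(R)^2.$$
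As $V\leq1$ outside a ball, $\int(V-1)u_R^2\leq C\omega(R)^2=o(T_R)$. Therefore
$$\|u_R\|_V^2\leq2m_1-2T_R+o(T_R),\qquad F(u_R)\geq2m_1-2\int_{\{y<-R\}}w^{2p}=2m_1-o(T_R).$$
For large $R$ there is thus $t<1$ with $tu_R\in\cN(V,\beta)$, and $m(V,\beta)<2m_1$. Corollary \ref{cor:compactness} applies.
\end{proof}

\section{Existence of a minimizer}\label{sec:existence}

In this section $\xi\in\Pi$, $R:=|\xi|\to\infty$, $U:=U_\xi$ and $W:=1-V$. We often omit the arguments of $\cA,\cI,\cG,\cL$. Note that
$$\cG+\cL=\irn|W|\omega_0^2+\cA+\tfrac{|\beta|}p\cI\to0.$$
We call a quantity $X(\xi)$ \emph{negligible} if for every $\eta>0$ there is $M>0$ such that
$$|X|\leq\eta(\cG+\cL)+M\omega(R)^2\qquad\text{for all large }R.$$

\begin{lemma}\label{lem:scalar}
The quantities \ $\|J'(U)\|^2$ \ and \ $J(U)-n\cinf+\frac n2\big(\irn W\omega_0^2+\cA\big)$ \ are negligible.
\end{lemma}

\begin{proof}
At each point, let $\nu$ be the largest and $\mu$ the second largest of the numbers $\omega_j$, $j\equiv0$, with $\mu:=0$ if $n=1$. Put $q:=\min\{p,2\}>1$. By Lemmas \ref{lem:integrals} and \ref{lem:comparison},
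$$\irn\mu^2\leq C\cA,\qquad\irn(\nu\mu)^q\leq o(1)\cA.$$
Taylor's formula at $\nu$ gives, with sums over indices $\equiv0$,
\begin{gather*}
\Big|U^{2p-1}-\sum\omega_j^{2p-1}\Big|^2\leq C\nu^{4p-4}\mu^2\leq C(\nu\mu)^q,\\
\Big|U^{2p}-\sum\omega_j^{2p}-2p\sum_{j\neq h}\omega_j^{2p-1}\omega_h\Big|\leq C(\nu^{2p-2}\mu^2+\nu\mu^{2p-1})\leq C(\nu\mu)^q.
\end{gather*}
Since $\langle\omega_j,\omega_h\rangle=\irn\omega_j^{2p-1}\omega_h$, we obtain
$$\|U\|^2=n\sigma+n\cA,\qquad|U|_{2p}^{2p}=n\sigma+(2pn+o(1))\cA.$$
Consequently,
$$J(U)=n\cinf-\big(\tfrac n2+o(1)\big)\cA-\tfrac12\irn WU^2,\qquad\|J'(U)\|^2\leq o(1)\cA+C\irn W^2U^2.$$
By \eqref{eq:decay}, $U\leq C_r\omega(R)$ in $B_r(0)$. Using $(V_1)$ we get, for every $r$,
$$\irn W^2U^2+\irn|W|\mu^2\leq C\sup_{|x|>r}|W|\,\Big(\irn|W|\omega_0^2+\cA\Big)+C_r\omega(R)^2.$$
So the left-hand side is negligible. Finally, $|U^2-\sum\omega_j^2|\leq C\nu\mu\leq\eta\nu^2+C_\eta\mu^2$ for every $\eta>0$, and $\irn|W|\nu^2\leq n\irn|W|\omega_0^2$. Hence $\irn WU^2-n\irn W\omega_0^2$ is negligible.
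\end{proof}

We now cut each peak off wherever the coupling exceeds its own quadratic energy. Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$, and define
$$\tom_j:=\omega_j\prod_{h\not\equiv j}\chi\big(\omega_j^{p-2}\omega_h^p\big),\qquad v:=\sum_{j\equiv0}\tom_j.$$
Since $\tom_j\circ\rho=\tom_{j-1}$, we have $v\in H$ and $v\circ\rho^i=\sum_{j\equiv-i}\tom_j$.

\begin{lemma}\label{lem:cut}
$\|U-v\|^2=o(\cI)$ \ and \ $Q(v)\leq n\cI+o(\cA+\cI)$.
\end{lemma}

\begin{proof}
As $|\nabla\log\omega|\leq C$, the cut-off factors have uniformly bounded gradients. So, by Lemma \ref{lem:integrals}$(d)$,
$$\|\omega_j-\tom_j\|^2\leq C\sum_{h\not\equiv j}\int_{\{\omega_j^p\omega_h^p>\frac12\omega_j^2\}}\omega_j^2=o(\cI).$$
By construction,
\begin{equation}\label{eq:pair}
\tom_j^p\tom_h^p\leq\min\{\omega_j^p\omega_h^p,\ \omega_j^2,\ \omega_h^2\}\qquad\text{if }j\not\equiv h.
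\end{equation}
For $\eta>0$ and $t_1,\ldots,t_n\geq0$ one has $(\sum t_j)^p\leq(1+\eta)\sum t_j^p+C_\eta\sum_{j\neq j'}\min\{t_j,t_{j'}\}^p$. Applying this to $v$ and $v\circ\rho^i$ and using \eqref{eq:pair}, we get
\begin{equation}\label{eq:Qv}
Q(v)\leq(1+\eta)^2n\cI+C_\eta\sum\irn\min\{\tom_j,\tom_{j'}\}^p\,\tom_h^p,
\end{equation}
where the sum runs over $j\neq j'$ and $h$ with $j\equiv j'\not\equiv h$. It is empty if $n=1$.

By \eqref{eq:pair}, each integrand is bounded both by $\min\{\omega_j,\omega_{j'}\}^2$ and by $\omega_j^p\omega_h^p$, hence by their geometric mean. This mean is at most $C\e^{-Rf(x/R)}$, where $\zeta_j:=\rho^j\xi/R$ and
$$f(x):=\max\{|x-\zeta_j|,|x-\zeta_{j'}|\}+\tfrac p2\big(|x-\zeta_j|+|x-\zeta_h|\big).$$
The first term is at least $D/2$, and equality requires $x$ to be the midpoint of $[\zeta_j,\zeta_{j'}]$. The second is at least $pd/2$, and equality requires $x\in[\zeta_j,\zeta_h]$. Three distinct points of a circle are not collinear, so $\min f>\frac12(D+pd)$. By Lemma \ref{lem:comparison}, each integral in \eqref{eq:Qv} is
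$$O\big(R^N\e^{-R\min f}\big)=o\big(\sqrt{\cA\cI}\big).$$
As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $\eta>0$ there is $M>0$ such that, for all large $R$,
$$c(V,\beta)\leq n\cinf+\tfrac n2\big[(1+\eta)\cL-(1-\eta)\cG+M\omega(R)^2\big].$$
\end{proposition}

\begin{proof}
The functional $J$ is $\mathcal C^2$, and $J''$ is bounded on bounded sets. Hence
\begin{gather*}
|J(v)-J(U)|\leq\|J'(U)\|\,\|U-v\|+C\|U-v\|^2,\\
|E'(v)v|\leq C\big(\|J'(U)\|+\|U-v\|+Q(v)\big).
\end{gather*}
By Lemmas \ref{lem:scalar} and \ref{lem:cut}, $(E'(v)v)^2$ is negligible, and $E(v)\leq n\cinf+\frac n2(\cL-\cG)$ up to a negligible term. Both $\|v\|_V^2$ and $F(v)$ tend to $n\sigma$. So the maximum point of $t\mapsto E(tv)$ tends to $1$, and this function is uniformly concave near $t=1$. Therefore
$$c(V,\beta)\leq\max_{t>0}E(tv)\leq E(v)+C(E'(v)v)^2.\qedhere$$
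\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}$(i)$]
Choose $\eta\in(0,1)$ with $\frac{1+\eta}{1-\eta}<\Lambda(V,\beta)$, and let $M$ be given by Proposition \ref{prop:upper}. There are arbitrarily large $\xi\in\Pi$ with $(1-\eta)\cG>(1+\eta)(\cL+M\omega(R)^2)$. Hence $c(V,\beta)<n\cinf$, that is, $m(V,\beta)<n\sigma=m_\infty$. Corollary \ref{cor:compactness} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
In both cases $V\leq1$ outside a ball, so $\cL\leq C(\cI+\omega(R)^2)$. By Theorem \ref{thm:criterion}$(i)$ and $(iii)$, it suffices to show that $\cI+\omega(R)^2=o(\cG)$, for then $\Lambda=\infty$. In case $(ii)$ this follows from $\cG\geq\cA$ and Lemma \ref{lem:comparison}.

In case $(i)$, integration over $B_1(\xi)$ gives $\cG\geq c\e^{-\lambda R}$. Since $\lambda\leq2$, we have $\omega(R)^2=o(\e^{-\lambda R})$. By Lemma \ref{lem:comparison}$(a)$, also $\cI=o(\e^{-\lambda R})$, unless $\lambda=pd$, $N=2$ and $p\leq\frac32$. In that case admissibility forces $\lambda=pd=2$, so $\cI\asymp R^{3/2-p}\e^{-2R}$. On the rectangle of width $\sqrt R$ around the middle third of the segment $[0,\xi]$ we have $\e^{-2|x|}\omega_0^2\geq cR^{-1}\e^{-2R}$. Hence $\cG\geq cR^{1/2}\e^{-2R}$, and again $\cI=o(\cG)$.
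\end{proof}

From $|x|\geq R-|x-\xi|$ and from \eqref{eq:decay}, respectively, we obtain
\begin{equation}\label{eq:exp}
\irn\e^{-\lambda|x|}\omega_0^2\leq
\begin{cases}
C\e^{-\lambda R}&\text{if }0<\lambda<2,\\
C\omega(R)^2&\text{if }\lambda>2.
\end{cases}
\end{equation}

\begin{remark}
Potentials above their limit are also covered. If $(H_1)$ holds and $V\leq1+C\e^{-\lambda|x|}$ with $\lambda>2\sin\frac\pi n$, then \eqref{eq:exp} and Lemma \ref{lem:comparison} give $\Lambda=\infty$. So \Ex{} holds, provided $(H_2)$ does.
\end{remark}

\section{Nonexistence beyond the threshold}\label{sec:nonexistence}

We first show that no small perturbation of $U_\xi$ can push the repulsion substantially below $n\cI$.

\begin{lemma}\label{lem:Qlower}
For every $\eta,\delta\in(0,1)$ there is $R_0$ such that
$$Q(U_\xi+\vp)\geq(1-\eta)n\cI(|\xi|)-\delta\|\vp\|^2\qquad\text{for all }\vp\in H\text{ and }|\xi|\geq R_0.$$
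\end{lemma}

\begin{proof}
Let $u:=U+\vp$, $1\leq i<\ell$, $\theta\in(0,1)$ and $\eps>0$. We claim that, pointwise,
$$|u|^p|u\circ\rho^i|^p\geq(1-\theta)^{2p}\sum_{j\equiv0,\ h\equiv-i}\min\{\omega_j^p\omega_h^p,\ \eps\omega_j^2,\ \eps\omega_h^2\}-\frac{n^2\eps}{\theta^2}\big(\vp^2+(\vp\circ\rho^i)^2\big).$$
Where $|\vp|\leq\theta U$ and $|\vp\circ\rho^i|\leq\theta\,U\circ\rho^i$, this follows from $(\sum t_j)^p\geq\sum t_j^p$. At any other point, each of the $n^2$ minima is at most $\eps\theta^{-2}(\vp^2+(\vp\circ\rho^i)^2)$, so the right-hand side is nonpositive. This proves the claim.

Integrating, summing over $i$ and using Lemma \ref{lem:integrals}$(c)$, we get
$$Q(u)\geq\big((1-\theta)^{2p}+o(1)\big)n\cI-2\ell n^2\eps\theta^{-2}\|\vp\|^2,$$
with $o(1)$ independent of $\vp$. Choose first $\theta$ and then $\eps$ small.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\Lambda(V,\beta)<1$. There is $r>0$ with the following property. If $u_k\in H$ and $\|u_k-U_{\xi_k}\|\to0$, where $\xi_k\in\Pi$ and $|\xi_k|\to\infty$, then there are $t_k>0$ such that
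$$E(t_ku_k)+\frac12\int_{B_r(0)}(t_ku_k)^2>n\cinf\qquad\text{for large }k.$$
If $\omega(R)^2=o(\cI(R))$, the integral may be omitted.
\end{proposition}

\begin{proof}
\underline{Step 1.} \emph{Orthogonality.} Minimize $\|u_k-sU_\xi\|$ over $s\in[\frac12,2]$ and $\xi\in\Pi$ with $|\xi-\xi_k|\leq1$. A minimizer $(s_k,\xi_k')$ satisfies $\|s_kU_{\xi_k'}-U_{\xi_k}\|\to0$. So $s_k\to1$ and $\xi_k'-\xi_k\to0$, and the minimizer is interior for large $k$. Rename $\xi_k'$ as $\xi_k$ and set
$$t_k:=1/s_k,\qquad U:=U_{\xi_k},\qquad R:=|\xi_k|,\qquad\vp_k:=t_ku_k-U.$$
Then $\vp_k\to0$, and $\vp_k$ is orthogonal to $U$ and to the derivatives of $U_\xi$ with respect to $\xi\in\Pi$ at $\xi_k$. As $\vp_k$ is $G$-invariant, $\langle\vp_k,U_\xi\rangle=n\langle\vp_k,\omega(\,\cdot-\xi)\rangle$ for all $\xi\in\Pi$. Hence $\vp_k$ is orthogonal to $\omega_0$, $\partial_1\omega_0$ and $\partial_2\omega_0$. It is also orthogonal to $\partial_3\omega_0,\ldots,\partial_N\omega_0$, which are odd in $y$.

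\smallskip
\underline{Step 2.} \emph{Coercivity.} For those $k$ with $\vp_k\neq0$, put $\psi_k:=\vp_k/\|\vp_k\|_V$. Suppose that $\psi_k(\,\cdot+\xi_k)\rh\psi$ along a subsequence. Integrating over disjoint balls around the $n$ peaks and using $(V_2)$, we get $n\|\psi\|^2\leq1$. Moreover, $U^{2p-2}-\sum_{j\equiv0}\omega_j^{2p-2}\to0$ uniformly. By Step 1 and \eqref{eq:nondeg},
$$(2p-1)\irn U^{2p-2}\psi_k^2\to n(2p-1)\irn\omega^{2p-2}\psi^2\leq1-\delta_0.$$
Hence $J''(U)[\vp_k,\vp_k]\geq\frac{\delta_0}2\|\vp_k\|_V^2$ for large $k$. Since $J''$ is uniformly continuous on bounded sets, Taylor's formula and Young's inequality give
\begin{equation}\label{eq:coercive}
J(U+\vp_k)\geq J(U)-C\|J'(U)\|^2+\tfrac{\delta_0}8\|\vp_k\|_V^2\qquad\text{for large }k.
\end{equation}

\smallskip
\underline{Step 3.} \emph{Conclusion.} Combine \eqref{eq:coercive} with Lemmas \ref{lem:scalar} and \ref{lem:Qlower}. For every $\eta>0$ there is $M$ such that, for large $k$,
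$$E(t_ku_k)\geq n\cinf+\tfrac n2\big[(1-\eta)\cL-(1+\eta)\cG\big]-M\omega(R)^2+\tfrac{\delta_0}{16}\|\vp_k\|_V^2.$$
As $\Lambda<1$, there are $\theta<1$ and $M_0$ with $\cG\leq\theta(\cL+M_0\omega(R)^2)$ for large $R$. Fixing $\eta$ with $(1+\eta)\theta<1-\eta$, we arrive at
\begin{equation}\label{eq:lower}
E(t_ku_k)\geq n\cinf+c_1\cI-M_1\omega(R)^2+c_1\|\vp_k\|^2,
\end{equation}
where $c_1\in(0,\frac12]$ and $M_1$ do not depend on the sequence. This proves the last assertion.

In general, for $R\geq r$ the set $B_r(0)\cap B_R(\xi_k)$ contains a ball of radius $r/2$, and $U\geq\omega(R)$ there. So
$$\frac12\int_{B_r(0)}(U+\vp_k)^2+c_1\|\vp_k\|^2\geq\frac{c_1}2\int_{B_r(0)}U^2\geq\frac{c_1}2|B_{r/2}|\,\omega(R)^2.$$
By \eqref{eq:lower}, any $r$ with $c_1|B_{r/2}|\geq2M_1$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}$(ii)$]
Suppose the statement is false. By Proposition \ref{prop:nehari}$(c)$, for every $k\in\mathbb N$ there are a potential $V_k\geq V$, with $V_k\geq V+k$ in $B_k(0)$, and $0\leq u_k\in\cN(V_k,\beta)$ with $\|u_k\|_{V_k}^2\leq n\sigma$. Then $(u_k)$ is bounded and $k\int_{B_k(0)}u_k^2\leq n\sigma$, so $u_k\rh0$. By $(V_2)$,
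$$\|u_k\|^2+o(1)=\|u_k\|_V^2\leq F(u_k)\leq n\sigma.$$
Also, $\|u_k\|_V^2\leq F(u_k)\leq C\|u_k\|_V^{2p}$, so $\|u_k\|$ is bounded away from $0$. By Theorem \ref{thm:splitting}$(b)$, Proposition \ref{prop:lower} applies to a subsequence. For large $k$ we obtain the contradiction
$$n\cinf\geq E_{V_k,\beta}(u_k)\geq E_{V_k,\beta}(t_ku_k)\geq E_{V,\beta}(t_ku_k)+\frac12\int_{B_r(0)}(t_ku_k)^2>n\cinf.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Since $\lambda$ is not admissible, one of the following holds: $\lambda>2$; or $pd<\lambda\leq2$; or $\lambda=pd<2$, $N=2$ and $p\leq\frac32$. Apply \eqref{eq:exp}, using an exponent in $(pd,\lambda)$ in the second case. By Lemma \ref{lem:comparison}$(a)$, in all three cases
$$\irn\e^{-\lambda|x|}\omega_0^2\leq C_1(\cI+\omega(R)^2).$$
Hence $V_0:=1-C_0\e^{-\lambda|x|}$, with $0<C_0<1$, satisfies
\begin{equation}\label{eq:V0}
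\Lambda(V_0,\beta)\leq\frac p{|\beta|}(C_0C_1+C_2),\qquad C_2:=\limsup_{R\to\infty}\frac{\cA}{\cI}.
\end{equation}
By Lemma \ref{lem:comparison}$(c)$, $C_2$ is finite, and $C_2=0$ unless $(N,p,\ell,n)=(2,2,3,2)$.

$(i):$ By Corollary \ref{cor:H2} there is $\beta_0\leq-pC_2$ such that $(H_2)$ holds for all $\beta<\beta_0$, and $\beta_0=0$ is allowed outside the stated exceptions. Given $\beta<\beta_0$, choose $C_0$ so small that $\Lambda(V_0,\beta)<1$. By Theorem \ref{thm:criterion}$(ii)$, \NEx{} holds after adding to $V_0$ a suitable radial continuous function with compact support.

$(ii):$ By Lemma \ref{lem:comparison}, the extra assumption gives $\omega(R)^2=o(\cI)$. Take $C_0=\frac12$ and use \eqref{eq:V0} to fix $\beta$ with $\Lambda(V_0,\beta)<1$. If the statement is false, there are $V_k=1-\eps_k\e^{-\lambda|x|}$ with $\eps_k\to0$, numbers $\beta_k\to-\infty$, and $0\leq u_k\in\cN(V_k,\beta_k)$ with $\|u_k\|_{V_k}^2\leq n\sigma$. Then $Q(u_k)\to0$, $\|u_k\|$ is bounded away from $0$, and $\|u_k\|^2+o(1)=\|u_k\|_{V_k}^2\leq|u_k|_{2p}^{2p}$. So Theorem \ref{thm:splitting}$(b)$ applies. For large $k$ we have $V_k\geq V_0$ and $\beta_k\leq\beta$, and Proposition \ref{prop:lower} gives, along a subsequence, the contradiction
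$$n\cinf\geq E_{V_k,\beta_k}(u_k)\geq E_{V_k,\beta_k}(t_ku_k)\geq E_{V_0,\beta}(t_ku_k)>n\cinf.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:autonomous}]
For $n\geq2$, use Theorem \ref{thm:existence}$(ii)$ and Theorem \ref{thm:sharp}$(ii)$ with $\eps=0$. For $n=1$, \eqref{eq:sobolev} gives $m(1,\beta)\geq\sigma$, so \Ex{} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:constant}]
Here $\lambda_*=pd<2$, so $\ell n\geq3$. Lemmas \ref{lem:integrals}$(c)$ and \ref{lem:comparison} give $\cI\sim2\kappa_pd^\gamma R^\gamma\e^{-\lambda_*R}$ and $\cA+\omega(R)^2=o(\cI)$. Moreover,
$$|1-V(x+\xi)|\leq CR^\gamma\e^{-\lambda_*R}(1+|x|)^{|\gamma|}\e^{\lambda_*|x|}.$$
By dominated convergence,
$$R^{-\gamma}\e^{\lambda_*R}\,\cG\to b\irn\omega^2\e^{\lambda_*x_1}\dd x,\qquad R^{-\gamma}\e^{\lambda_*R}\,\cL\to\frac{2|\beta|}p\kappa_pd^\gamma.$$
The claim follows, with $\kappa_p$ as in \eqref{eq:kappap} and
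\begin{equation}\label{eq:bstar}
b_*:=\frac{2\kappa_pd^\gamma}{p}\Big(\irn\omega^2\e^{\lambda_*x_1}\dd x\Big)^{-1}.
\end{equation}
This completes the proof.
\end{proof}

\appendix

\section{The interaction integrals}

With $\ho$ as in \eqref{eq:AI}, set $I_\eps(L):=\irn\min\{\omega^p\ho^p,\eps\omega^2,\eps\ho^2\}$, so that $I=I_1$.

\begin{lemma}\label{lem:integrals}
Fix $q>0$ and $\eps>0$. As $L\to\infty$:
\begin{itemize}
\item[$(a)$] $\int_{\{x_1>L\}}\omega^2\asymp L^a\omega(L)^2$ \ and \ $\irn\omega^q\ho^q\asymp\omega(L)^q\int_1^Ls^{-(q-1)a}\dd s$.
\item[$(b)$] $A(L)\asymp\omega(L)\asymp\irn\min\{\omega,\ho\}^2$.
\item[$(c)$] $I_\eps(L)\sim I(L)$. If $p\geq2$, then $I(L)\sim\irn\omega^p\ho^p$. If $p<2$, then $I(L)\sim\kappa_pL^\gamma\e^{-pL}$, where
\begin{equation}\label{eq:kappap}
\kappa_p:=\kappa^{2p}\Big(\frac{2\pi}p\Big)^a\int_{1-p/2}^{p/2}(t-t^2)^{-(p-1)a}\dd t.
\end{equation}
\item[$(d)$] $\int_{\{\omega^p\ho^p>\eps\omega^2\}}\omega^2=o(I(L))$.
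\end{itemize}
\end{lemma}

\begin{proof}
Write $x=(s,x')\in\R\times\R^{N-1}$. For $s>0$,
\begin{equation}\label{eq:excess}
\tfrac13\min\{|x'|,|x'|^2/s\}\leq|x|-s\leq|x'|^2/2s.
\end{equation}

$(a):$ By \eqref{eq:decay} and \eqref{eq:excess}, $\int\omega(s,x')^q\dd x'\asymp s^a\omega(s)^q$ for $s\geq1$, and the same holds for the integral over $|x'|\leq\sqrt s$. This gives the first estimate. For the second, by symmetry it suffices to integrate over $s\leq L/2$. There $\ho\leq C\omega(L)\e^s$, and $\ho\geq c\,\omega(L)\e^s$ if moreover $s\geq1$ and $|x'|\leq\sqrt s$. So the region $1\leq s\leq L/2$ contributes the stated order, and the region $s\leq1$ contributes $O(\omega(L)^q)$.

$(b):$ The upper bound for $A$ follows from \eqref{eq:decay}, as $2p-1>1$. The lower bound follows by integrating over $B_1(0)$. The last integral equals $2\int_{\{x_1>L/2\}}\omega^2$, and $(a)$ applies.

$(c):$ Note that $\mu:=\min\{\omega,\ho\}\leq\omega(L/2)$. If $p>2$, then $\omega^p\ho^p\leq C\mu^p\leq\eps\mu^2$ everywhere for large $L$, and there is no truncation. If $p=2$, the truncation acts only where $\max\{\omega,\ho\}^2>\eps$. This set lies in two balls of fixed radius, which contribute $O(\omega(L)^2)$. Since $p=2$ forces $a\leq1$, this is $o(\irn\omega^2\ho^2)$ by $(a)$.

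Let $p<2$ and fix $0<\delta<1-\frac p2$. By $(a)$, the region $s\notin[\delta L,(1-\delta)L]$ contributes $O(\e^{-2(1-\delta)L})=o(L^\gamma\e^{-pL})$ to $I_\eps$. In the remaining region put $x=(tL,\sqrt L\,w)$; the Jacobian is $L^{1+a}$. Pointwise in $(t,w)$,
$$L^{2pa}\e^{pL}\omega^p\ho^p\to\kappa^{2p}(t-t^2)^{-pa}\exp\Big(-\frac{p|w|^2}{2(t-t^2)}\Big).$$
By \eqref{eq:excess}, the left-hand side is bounded by $C\exp(-\frac p3\min\{|w|,|w|^2\})$. Furthermore,
$$\frac1L\log\frac{\eps\omega^2}{\omega^p\ho^p}\to p-2t,\qquad\frac1L\log\frac{\eps\ho^2}{\omega^p\ho^p}\to p-2(1-t).$$
Thus the ratio of the integrand of $I_\eps$ to $\omega^p\ho^p$ tends a.e.\ to the indicator function of $\{1-\frac p2<t<\frac p2\}$. Since $1+a-2pa=\gamma$, dominated convergence and the Gaussian integral in $w$ give $I_\eps(L)\sim\kappa_pL^\gamma\e^{-pL}$. In all three cases the asymptotics do not depend on $\eps$.

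$(d):$ Where $\omega\geq\ho$ we have $\omega^{p-2}\ho^p\leq(\omega\ho)^{p-1}\leq C\omega(L/2)^{p-1}<\eps$ for large $L$. So $\omega<\ho$ on the domain of integration. The integrand of $I_\eps-I_{\eps/2}$ is nonnegative, and it equals $\frac\eps2\omega^2$ on that domain. By $(c)$, $I_\eps-I_{\eps/2}=o(I)$.
\end{proof}

\begin{lemma}\label{lem:comparison}
As $R\to\infty$:
\begin{itemize}
\item[$(a)$] $\cI(R)\asymp I(dR)$, and $\cI(R)\sim2I(dR)$ if $\ell n\geq3$. The function $\e^{pdR}\cI(R)$ lies between two powers of $R$. It tends to $0$ unless $N=2$ and $p\leq\frac32$, in which case it is $\asymp R^{3/2-p}$.
\item[$(b)$] If $n\geq2$, then $\cA(R)\asymp R^{-a}\e^{-DR}$ and $\omega(R)^2=o(\cA)$. If $n=1$, then $\cA=0$.
\item[$(c)$] If $(H_1)$ holds, then $\cI=o(\cA)$. If it fails, then $\cA=o(\cI)$, except for $(N,p,\ell,n)=(2,2,3,2)$, where $\cA\asymp\cI$.
\end{itemize}
\end{lemma}

\begin{proof}
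Statements $(a)$ and $(b)$ follow from Lemma \ref{lem:integrals}, because the nearest neighbors dominate each sum. Note that $pa\geq1$ if $p\geq2$, and that $\gamma\geq0$ only if $N=2$ and $p\leq\frac32$.

In $(c)$ we may assume $n\geq2$. If $p\neq p_*=D/d$, the exponential factors decide. Let $p=p_*$. If $p\geq2$ and $(p-1)a\geq1$, then $p>\frac N{N-1}$ and $\cI/\cA=O(R^{-1}\log R)$. In all other cases,
$$\cI/\cA\asymp R^{1-(p-1)(N-1)}.$$
It remains to identify the case $p_*=\frac N{N-1}$. The number $p_*=\sum_{j=0}^{\ell-1}\e^{\pi\ii(\ell-1-2j)/\ell n}$ is an algebraic integer, so this forces $N=2$ and $p_*=2$. Now $p_*$ is strictly increasing in $\ell$. It equals $2\cos\frac\pi{2n}<2$ for $\ell=2$, and $1+2\cos\frac{2\pi}{3n}\geq2$ for $\ell=3$, with equality only if $n=2$. Hence $(\ell,n)=(3,2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ba} Baernstein II, Albert: Symmetrization in analysis. New Mathematical Monographs 36. Cambridge University Press, Cambridge (2019).

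\bibitem{bali} Bahri, Abbas; Li, Yan Yan: On a min-max procedure for the existence of a positive solution for certain scalar field equations in $\rn$. Rev. Mat. Iberoamericana 6 (1990), 1--15.

\bibitem{bl} Brezis, Ha\"im; Lieb, Elliott: A relation between pointwise convergence of functions and convergence of functionals. Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{cgnt} Chang, Shu-Ming; Gustafson, Stephen; Nakanishi, Kenji; Tsai, Tai-Peng: Spectra of linearized operators for NLS solitary waves. SIAM J. Math. Anal. 39 (2007), 1070--1111.

\bibitem{cp} Clapp, M\'onica; Pistoia, Angela: Pinwheel solutions to Schr\"odinger systems. arXiv:2301.07000.

\bibitem{cssv} Clapp, M\'onica; Salda\~na, Alberto; Soares, Mayra; Vicente-Ben\'itez, V\'ictor A.: Optimal pinwheel partitions and pinwheel solutions to a nonlinear Schr\"odinger system. arXiv:2404.04448.

\bibitem{gnn} Gidas, Basilis; Ni, Wei-Ming; Nirenberg, Louis: Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$. Mathematical analysis and applications, Part A, Adv. in Math. Suppl. Stud. 7a, Academic Press (1981), 369--402.

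\bibitem{gz} Guo, Qing; Zhang, Chengxiang: Segregated solutions for nonlinear Schr\"odinger systems with sublinear coupling terms. arXiv:2511.06671.

\bibitem{hk} Hmidi, Taoufik; Keraani, Sahbi: Blowup theory for the critical nonlinear Schr\"odinger equations revisited. Int. Math. Res. Not. 2005, no. 46, 2815--2828.

\bibitem{k} Kwong, Man Kam: Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$. Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{lw} Lin, Tai-Chia; Wei, Juncheng: Ground state of $N$ coupled nonlinear Schr\"odinger equations in $\R^n$, $n\leq3$. Comm. Math. Phys. 255 (2005), 629--653.

\bibitem{lo} Lopes, Orlando: Radial symmetry of minimizers for some translation and rotation invariant functionals. J. Differential Equations 124 (1996), 378--388.

\bibitem{pw} Peng, Shuangjie; Wang, Zhi-Qiang: Segregated and synchronized vector solutions for nonlinear Schr\"odinger systems. Arch. Ration. Mech. Anal. 208 (2013), 305--339.

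\bibitem{pv} Pistoia, Angela; Vaira, Giusi: Segregated solutions for nonlinear Schr\"odinger systems with weak interspecies forces. arXiv:2203.01551.

\bibitem{tvy} Tavares, Hugo; Verzini, Gianmaria; Yu, Junwei: On the emergence of dead cores in elliptic systems with sublinear competitive interactions. arXiv:2607.25943.

\bibitem{ww} Wei, Juncheng; Weth, Tobias: Nonradial symmetric bound states for a system of coupled Schr\"odinger equations. Rend. Lincei Mat. Appl. 18 (2007), 279--294.

\bibitem{we} Weinstein, Michael I.: Modulational stability of ground states of nonlinear Schr\"odinger equations. SIAM J. Math. Anal. 16 (1985), 472--491.

\bibitem{w} Willem, Michel: Minimax theorems. Birkh\"auser, Boston (1996).

\end{thebibliography}
\end{document}
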